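\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newcommand{\ho}[1]{\overline{\left|#1\right|}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\field}[1]{\Q(\zeta_{#1})}
\newcommand{\ring}[1]{\Z[\zeta_{#1}]}
\newcommand{\dg}{^{\circ}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\title{The magnitudes of small cyclotomic integers:\\ a proof without computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta$ be a cyclotomic integer whose conjugates have squared absolute value at most $5+1/25$. F.~Robinson and Wurtz listed the possibilities for the largest of these absolute values, confirming a 1965 conjecture of R.~M.~Robinson. Their argument combines earlier classification theorems with several computer searches. We give a proof of the full result that can be checked by hand. It quotes only Kronecker's theorems and one lemma of Cassels.
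\end{abstract}

\tableofcontents

\section{Introduction}

The fourth of R.~M.~Robinson's conjectures on cyclotomic integers~\cite{Robinson} predicts which numbers up to $\sqrt5$ occur as values of the following function.

\begin{defn}[House] The house $\ho{\beta}$ of a cyclotomic integer $\beta$ is the maximum of $|\beta'|$ over the conjugates $\beta'$ of $\beta$.
\end{defn}

The conjecture was proved by F.~Robinson and Wurtz~\cite{RW}, who also went slightly beyond $\sqrt5$. This paper gives a simpler proof of their two theorems. We write $\zeta_n=e^{2\pi i/n}$.

\begin{thm}[Robinson--Wurtz]\label{one}
Every cyclotomic integer $\beta$ with $\ho{\beta}^2\le5$ has house
\[ 2\cos(\pi/n),\qquad \sqrt{1+4\cos^2(\pi/n)},\qquad \sqrt{\frac{5+\sqrt{13}}2}\qquad\text{or}\qquad\frac{\sqrt7+\sqrt3}2,\]
for some integer $n\ge1$.
\end{thm}

\begin{thm}[Robinson--Wurtz]\label{two}
Under the weaker hypothesis $\ho{\beta}^2\le5+1/25$, the only further possibility is $\ho{\beta}=|1+\zeta_{70}+\zeta_{70}^{10}+\zeta_{70}^{29}|$.
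\end{thm}

The square of the last number is $5.017\ldots$, so it is enough to prove Theorem~\ref{two}.

Cassels~\cite{Cassels} obtained Theorem~\ref{one} up to a finite set of values. To remove that set, \cite{RW} uses Jones's classification of small sums of three roots of unity~\cite{Jones}, estimates of Calegari, Morrison and Snyder~\cite{CMS} for longer sums, and Mann's theorem on vanishing sums~\cite{Mann}. It also uses a series of machine enumerations, the last of which covers all sums of at most six $420$th roots of unity. Bajpai et al.~\cite{B1} have since classified the integers $\beta$ with $\ho{\beta}^2<5.01$ themselves. They take Theorem~\ref{two} as an input, and they repeat and extend that enumeration. The general theory in~\cite{B2} shows that some gap follows every house, but does not supply the list.

The proof below needs none of these three results and no enumeration by machine. Its principle is to work with $x=\beta\bar\beta$, since many sporadic $\beta$ share a quite ordinary $x$. Relative to a prime $p$, the conjugates of $x$ are values of a real trigonometric polynomial at the $p$th roots of unity. We use this in two ways. The bounds on the values confine algebraic integers formed from the coefficients to short intervals, where Kronecker's theorem or a norm identifies them. Moreover, the low moments of the polynomial over \emph{all} $p$th roots of unity are known exactly, and at most one of the $p$ values escapes the bounds. Some division into cases remains, mostly at $p=7$, and it is written out in full.

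Several ingredients are borrowed. The mean square $\M$ and the decomposition at a prime are due to Cassels. The plan of first bounding $\M$ and then eliminating primes by rotating terms into alignment is that of~\cite{Cassels,CMS,RW}. Lemma~\ref{bound} is a weaker and easier form of a lemma of~\cite{RW}, which we prove afresh. The decomposition of $\beta\bar\beta$ is also used in~\cite{B1}, in the converse direction of recovering $\beta$ from a known $x$.

\subsection{Some Notation}

Put $L=5.04$, so that $\sqrt L<2.245$, and $\tau=(1+\sqrt5)/2$. The letter $x$ always denotes $\beta\bar\beta$. Its conjugates are the numbers $|\beta'|^2$, because the Galois group is abelian. A statement holds \emph{totally} if it remains true when any one automorphism is applied to the algebraic variables in it.

\begin{defn}[$\M$] We write $\M(\gamma)$ for the mean of the conjugates of $\gamma\bar\gamma$.
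\end{defn}

\begin{defn}[Equivalence] The numbers equivalent to $\beta$ are its conjugates multiplied by roots of unity. We call $\beta\in\field N$ minimal if none of them lies in a field $\field{N'}$ with $N'<N$.
\end{defn}

\begin{defn}[Exception] An exception is a cyclotomic integer $\beta$ with $\ho{\beta}^2\le L$ whose house is not listed in Theorems~\ref{one} and~\ref{two}.
\end{defn}

Equivalence preserves both the house and $\M$. \emph{From now on we assume $\ho{\beta}^2\le L$.}

\section{Some Preliminary Results}

\subsection{Small houses and small values of $\M$}

We often use the fact that an algebraic integer whose norm has absolute value less than $1$ is zero. The two results that we quote are the following.

\begin{lem}[Kronecker~\cite{Kronecker}]\label{kron}
An algebraic integer whose conjugates all have modulus $1$ is a root of unity. An algebraic integer lying totally in $[0,4]$ has largest conjugate $4\cos^2(\pi/n)=|1+\zeta_n|^2$ for some $n$. In particular, one lying totally in $[0,3)$ is $0$, $1$, $2$ or $\tau^{\pm2}$.
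\end{lem}

\begin{lem}[Cassels {\cite[Lemma 3]{Cassels}}]\label{cas}
A cyclotomic integer $\gamma$ with $\M(\gamma)<2$ is a sum of at most two roots of unity.
\end{lem}

The conjugates of $\zeta_n$ have mean $\mu(n)/\varphi(n)$, so $\M(1+\zeta_n)=2+2\mu(n)/\varphi(n)$. Hence the nonzero values of $\M$ below $11/6$ are $1$, for roots of unity, and $3/2$, $5/3$, $7/4$, $9/5$, for numbers equivalent to $1+\zeta_n$ with $n=5,7,30,11$ respectively.

\begin{lem}\label{window}
If $x$ lies totally in $[m,m+4]$ for some $m\in\Z$, then $\beta$ is not an exception.
\end{lem}

\begin{proof}
If $m\ge2$, then $x-2$ lies totally in $[0,3.04]$, and so in $[0,3]$ by Lemma~\ref{kron}. Thus in every case Lemma~\ref{kron} applies to $x-1$ or, failing that, to $x$.
\end{proof}

\subsection{Conjugation}

Let $\beta\in\ring N$, let $p$ be a prime dividing $N$, and put $\zeta=\zeta_p$ and $\theta=2\pi/p$. We attach to $\beta$ \emph{coefficients} $\alpha_0,\dots,\alpha_{p-1}$.
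\begin{itemize}
\item If $p^2\mid N$, write $\beta=\sum\alpha_j$ with $\alpha_j\in\zeta_N^j\ring{N/p}$, and call every residue $k$ modulo $p$ \emph{admissible}.
\item If $p^2\nmid N$, write $\beta=\sum\alpha_j\zeta^j$ with $\alpha_j\in\ring{N/p}$, and call the residues $k\ne0$ \emph{admissible}. Adding a constant to all the $\alpha_j$ does not change $\beta$, so we arrange that $0$ is a most frequent coefficient.
\end{itemize}
Let $X$ be the number of nonzero coefficients. If $\beta$ is minimal, then $X\ge2$. Define
\[\beta_k=\sum_j\alpha_j\zeta^{jk},\qquad x_k=|\beta_k|^2=\sum_ja_j\zeta^{jk},\qquad a_j=\sum_i\alpha_{i+j}\bar\alpha_i .\]
For admissible $k$ the number $\beta_k$ is a conjugate of $\beta$, so $0\le x_k\le L$. We are free to conjugate the coefficients, to multiply them all by a root of unity, and to apply an affine permutation to their indices. The admissible $x_k$ remain conjugates of $x$, so the inequalities we deduce from $0\le x_k\le L$ hold totally.

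Write $\E$ for the mean over \emph{all} $k$ modulo $p$. From $\E x_k=\sum|\alpha_j|^2$ and $x_0=|\sum\alpha_j|^2$ we get Cassels's formulas
\begin{align}
\M(\beta)&=\sum_j\M(\alpha_j)&&\text{if }p^2\mid N,\label{sq}\\
(p-1)\M(\beta)&=\sum_{i<j}\M(\alpha_i-\alpha_j)&&\text{if }p^2\nmid N.\label{ex}
\end{align}
Put $\kappa=2\cos(\theta/2)$ in the first case and $\kappa=2\cos\theta$ in the second. For any real $\chi$, the numbers $2\cos(\chi+k\theta)$ with $k$ admissible include one that is at least $\kappa$ and one that is at most $-\kappa$.

\subsection{A Note on Numerical Values}

Each decimal below is a rounded value of an explicit elementary expression, and can be confirmed on a pocket calculator. Decimals serve only to prove inequalities.

\subsection{Theorem~\ref{two} in some fields $\field{3p}$}

\begin{lem}\label{fifteen}
If $x\in\field{15}$, then $\beta$ is not an exception.
\end{lem}

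\begin{proof}
The conjugates of $x$ are $y_k=2\re(b_1\zeta_5^k+b_2\zeta_5^{2k})$ for $k=\pm1,\pm2$, with $b_1,b_2\in\ring3$. If neither $b_j$ is real, then $|y_k-y_{-k}|\ge2\sqrt3(\sin72\dg+\sin36\dg)>L$ for $k=1$ or $2$. So we may take $b_2$ real, and then $y_k=a+2\re(b\zeta_5^k)$ with $a\in\Z$ and $b\in\ring3$. These four numbers span an interval of length at least
\[\max\bigl(3.8\,|\im b|,\ \sqrt5\,|\re b|+3\,|\im b|\bigr).\]
This exceeds $L$ unless $|b|\le1$ or $b=\pm2$. In the first case Lemma~\ref{window} applies. In the second the conjugates are $m\pm\sqrt5$ with $m\in\Z$, and they cannot both lie in $[0,L]$.
\end{proof}

\begin{lem}\label{dense}
Let $p\in\{7,11,13\}$. If $\beta\in\ring{3p}$ and $3p-5\le(p-1)\M(\beta)\le3p$, then $\beta$ is not an exception. The same holds for $p=17$ if $\beta\in\ring{17}$ and $\M(\beta)=13/4$.
\end{lem}

\begin{proof}
The conjugates of $x-3$ are the numbers
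\[v_k=2\re\sum_{0<j<p/2}b_j\zeta^{jk}\qquad(k\neq0),\]
for some $b_j\in\ring3$. Define $v_0$ by the same formula. Since $\E v_k=0$, we have $v_0=(p-1)(3-\M(\beta))$. For $p\le13$ this lies in $[-3,2]$. Therefore
\[q(v)=(v+3)(2.04-v)=6.12-0.96v-v^2\]
is nonnegative at \emph{every} $v_k$. For $p=17$ the only negative value is $q(v_0)=q(-4)=-6.04$. Now $\E q(v_k)=6.12-2s$, where $s=\sum|b_j|^2$ is an integer, so $s\le3$. If $s\le1$, Lemma~\ref{window} applies.

Let $s=3$. Then $p\le13$, because for $p=17$ the $b_j$ are rational integers with sum $-2$. Each $q(v_k)$ is at most $0.12p\le1.56$, so $z=x(5-x)$ lies totally in $[-0.21,1.56]$. Hence $|z(z-1)|<1$ totally, and $z$ is $0$ or $1$. The resulting squared houses $0$, $5$ and $(5+\sqrt{21})/2$ are on the list.

Let $s=2$. Then $v_k=2\cos(A+ik\theta)+2\cos(B+jk\theta)$, where $i\not\equiv\pm j$ and $A,B$ are multiples of $60\dg$. Expanding gives $\E v_k^3=6C_2$ and $\E v_k^4=36+8C_3$. Here $C_m$ is a cosine if one of $i,j$ is $\pm m$ times the other modulo $p$, and is zero otherwise. Thus
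\[\E\,q(v_k)v_k^2=-11.52-5.76\,C_2-8\,C_3 .\]
For $p=17$ we have $A=B=180\dg$ and so $C_3\ge0$. The right side is then at most $-5.76$, while the left is at least $-6.04\cdot16/17>-5.7$. For $p\le13$ the left side is nonnegative, which forces $C_2=C_3=-1$. Both relations between $i$ and $j$ then hold, so $p=7$ and we may take $(i,j)=(1,2)$. Here $C_2=\cos(2A-B)$ and $C_3=\cos(A+3B)$, whence $A=0$ and $B=180\dg$. But then $v_3=-3.04\ldots<-3$.
\end{proof}

\section{An upper bound for $\M(\beta)$}

\begin{lem}\label{bound}
Every exception satisfies $\M(\beta)<10/3$.
\end{lem}

\begin{rem}\emph{The method is Smyth's~\cite{Smyth}, and was applied to this subject in~\cite{CMS}. The bound $13/4$ is obtained in~\cite{RW} from nine auxiliary polynomials. We need only five of them.}
\end{rem}

\begin{proof}
Put $F(t)=t-\frac1{20}\log|P(t)|$, where
\[P(t)=t^{12}(t-1)^{12}(t-2)(t^2-3t+1)^6(t^3-5t^2+6t-1)^3 .\]
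The roots of $P$ are $0$, $0.198$, $0.382$, $1$, $1.555$, $2$, $2.618$ and $3.247$. They cut $[-0.04,5]$ into nine intervals, and $F$ is convex on each because all the roots are real. Here is one point from each interval.
\[\begin{array}{c|ccccccccc}
t&-0.04&0.12&0.26&0.59&1.4&1.85&2.13&3&4\\\hline
F&1.764&1.722&1.809&1.683&1.869&1.695&1.720&1.925&1.700\\
F'&18.2&0.048&-0.137&0.017&0.031&-0.002&0.042&0&0.025
\end{array}\]
Each of the nine tangent lines stays above $1.67$ on its interval, so $F>5/3$.

If $\beta$ is an exception, then $P(5-x)\ne0$ by Lemma~\ref{window}. Its norm is therefore at least $1$ in absolute value. Averaging $F$ over the conjugates of $5-x$ gives $5-\M(\beta)>5/3$.
\end{proof}

\section{For a minimal exception, the odd part of $N$ divides $105$}

\begin{lem}\label{odd}
If $\beta\in\field N$ is a minimal exception, then the odd part of $N$ divides $105$.
\end{lem}

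We must exclude every odd prime $p\mid N$ with $p\ge11$ or $p^2\mid N$. If $p^2\mid N$, then~\eqref{sq} and Lemma~\ref{bound} show that either $X=2$, or $X=3$ and the three nonzero coefficients are roots of unity. We take $p\ge5$ first.

\subsection{$X=2$}

We prove slightly more than is needed now.

\begin{lem}\label{binom}
Let $\beta\in\ring N$ have $X=2$ at a prime $p\ge5$. If $p=5$, assume that $25\mid N$ or $N\mid105$. Then $\beta$ is not an exception.
\end{lem}

\begin{proof}
We may take $\beta_k=\alpha+\gamma\zeta^k$. Then $x_k=a+2\re(b\zeta^k)$, with $a=|\alpha|^2+|\gamma|^2$ and $b=\bar\alpha\gamma\ne0$, and totally
\begin{equation}\label{ab}2|b|\le a\le L-\kappa|b|.\end{equation}
If $|b|=1$, then $a-2$ lies totally in $[0,2.43]$. So $a\in\Z$, and Lemma~\ref{window} applies.

If $|b|^2=2$, choose $k$ with $|\arg(b\zeta^k)|\le36\dg$. Then $x_k\ge\sqrt2(2+\tau)>L$, so $k=0$. Thus $b+\bar b$ lies totally in $(2,3)$, which is impossible.

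Otherwise some conjugate has $|b|\ge\tau$, and~\eqref{ab} gives $\kappa<1.2$. This leaves only $p=5$ and $N\mid105$, where $\kappa=\tau^{-1}$ and $|b|^2<3.71$ totally. As $b\in\field{21}$, Lemma~\ref{kron} allows us to assume that $|b|$ is $\sqrt3$ or the unit $c=2\cos(\pi/7)$. The first would put $a$ totally in $(3,4)$. In the second case $b/c$ is a $42$nd root of unity. It must be $1$, for otherwise $|\arg(b\zeta^k)|<64\dg$ for some $k\ne0$, and $x_k>2c(1+\cos64\dg)>L$. The conjugates of $b$ are thus $1.802$, $0.445$ and $-1.247$. From $a\ge2|b|$ and $x_1,x_2\le L$, the corresponding conjugates of $a$ lie in
\[[3.603,\,3.927],\qquad[0.890,\,4.765],\qquad[2.493,\,3.023].\]
So $a\neq3$. Yet the norm of $a-3$ has absolute value less than $1$, since $0.927\cdot2.11\cdot0.507<1$.
\end{proof}

\subsection{$X=3$}

We begin with three inequalities, which will be used again at $p=7$. Call the nonzero coefficients $\gamma,\xi_1,\xi_2$. Let $D=|\gamma-\xi_1|^2+|\gamma-\xi_2|^2+|\xi_1-\xi_2|^2$, so that $x_0=3a_0-D$. The mean $\Delta$ of the conjugates of $D$ is at least $2$ unless the three are equal, and at least $3$ if they are distinct.

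Suppose first that the indices form an arithmetic progression modulo $p$, with roots of unity at both ends. Then $\beta_k=\gamma+\xi_1\zeta^k+\xi_2\zeta^{-k}$, and
\[x_k=g+rc_k+c_k^2,\qquad g=|\gamma|^2,\quad r=2\re\bigl(\gamma/\sqrt{\xi_1\xi_2}\bigr),\quad c_k=2\cos(\chi+k\theta),\]
where $e^{2i\chi}=\xi_1/\xi_2$. Both $g$ and $r$ are algebraic integers. If the admissible $c_k$ include values at least $\lambda>0$ and at most $-\lambda$, then
\begin{equation}\label{gr}g+\lambda|r|\le L-\lambda^2,\qquad\text{and hence}\qquad g|r|\le\frac{(L-\lambda^2)^2}{4\lambda}.\end{equation}

Suppose next that the indices do not form a progression. Then $p\ge7$, and their six differences are distinct. If the coefficients have moduli $(\tau,1,1)$, then $\E x_k=2+\tau^2$ and $\E x_k^2=(2+\tau^2)^2+2+4\tau^2$. So $\E\,x_k(L-x_k)<-10.52$. Only the term $k=0$ can be negative, and therefore
\begin{equation}\label{second}10.52\,p\le x_0(x_0-L).\end{equation}

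If instead the moduli are $(1,1,1)$, then $x_k-3=\sum_{i=1}^32\cos(A_i+d_ik\theta)$, with $\sum A_i=0$ and $\sum d_i=0$. This has mean $0$ and second moment $6$. Its third moment $m$ equals $12$ plus a term $6\cos(2A_i-A_j)$ for each relation $d_j\equiv2d_i$. For $p\ge11$ there is at most one such relation. For $p=7$ there are three, and their angles add up to $0$, so their cosines add up to at least $-3/2$. Thus $m\ge3$ in all cases. Since $\E(x_k-1)^2(L-x_k)=-3.6-m$, we get
\begin{equation}\label{third}6.6\,p\le(3.6+m)\,p\le(x_0-1)^2(x_0-L).\end{equation}

Now return to Lemma~\ref{odd}, where $\kappa>1.6$. If $p^2\nmid N$, then $p\ge11$, and~\eqref{ex} gives
\[(p-3)\bigl(\M(\gamma)+\M(\xi_1)+\M(\xi_2)\bigr)+\Delta<\tfrac{10}3(p-1)\le4(p-3)+2 .\]
The sum of the three values of $\M$ is less than $4$, for otherwise $\Delta=0$ and the sum would be at least $9/2$. Hence, whether or not $p^2\mid N$, we may assume that $\xi_1,\xi_2$ are roots of unity and $\M(\gamma)<2$. After conjugating, either $|\gamma|=1$, or $|\gamma|\ge\tau$ and $p\ge11$.

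\begin{itemize}
\item \emph{A progression with roots of unity at both ends.} With $\lambda=1.6$, inequality~\eqref{gr} gives $g|r|<1$ and $g<2.5$ totally. So $r=0$ and $g\in\{1,2\}$, and Lemma~\ref{window} applies.

\item \emph{A progression with $\gamma$ at one end and $|\gamma|\ge\tau$.} Take the indices to be $0,1,2$. The weights $w_k=(1+\cos(2k\theta+\arg a_2))(1-\cos5k\theta)$ are nonnegative and vanish at $k=0$. Since $p\ge11$, they have mean $1$, and $L\ge\E w_kx_k=a_0+|a_2|\ge2+\tau^2+\tau$. This is false.

\item \emph{No progression, and $|\gamma|\ge\tau$.} The conditions $|\beta_k|\le\sqrt L$ are convex in $\gamma$ and hold for $\gamma=0$. So we may shrink $\gamma$ to modulus $\tau$. Then $x_0\le(2+\tau)^2$, and~\eqref{second} gives $p<11$.

\item \emph{No progression, and $|\gamma|=1$.} By~\eqref{third} we have $x_0>L$, so $p^2\nmid N$ and $p\ge11$. Then~\eqref{third} gives $x_0>7$, that is $D<2$, totally. So the coefficients are equal. Now $x_0=9$ and $m\ge12$, which gives $p\le13$. Up to affine maps the indices are $\{0,1,3\}$, or $\{0,1,4\}$ with $p=13$. The first has $x_1>5.2$. The second has $x=(5\pm\sqrt{13})/2$, which is on the list.
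\end{itemize}

\subsection{$X\ge4$}

Here $p\ge11$ and $p^2\nmid N$. If no coefficient occurred more than $(p-1)/2$ times, then~\eqref{ex} would have at least $(p-1)(p+3)/4$ nonzero terms, contrary to Lemma~\ref{bound}. So $X<p/2$. The pairs with exactly one zero coefficient show that $X(p-X)<\frac{10}3(p-1)$. This leaves
\[(p,X)=(11,4),\ (11,5),\ (13,4),\ (17,4),\]
where the two sides differ by $16/3$, $10/3$, $4$ and $4/3$ respectively.

A nonzero coefficient that is not a root of unity adds at least $(p-X)/2\ge3$ to the sum in~\eqref{ex}. It also brings either a second such coefficient or at least $3$ further nonzero terms. There is no room for this, so all nonzero coefficients are roots of unity, and we scale one of them to $1$. For $p=17$ they must be equal. If their nonzero differences are all roots of unity, then they lie in $\ring3$, and Lemma~\ref{dense} applies.

The only other pattern that fits is $(1,1,1,\xi)$ with $p=11$ and $1<\M(1-\xi)<16/9$. Then $\xi$ has order $10$, $14$ or $15$, and $\beta$ is equivalent to $U+\xi$, where $U$ is a sum of three distinct $11$th roots of unity. Such a $U$ is equivalent to $1+\zeta+\zeta^2$ or $1+\zeta+\zeta^3$, so we can conjugate it to have $|U|^2>5.2$. Independently we can conjugate $\xi$ to have $\re(\xi\bar U)\ge0$. Then $|U+\xi|^2>L$.

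\subsection{$p=3$}

Here $9\mid N$, $\kappa=1$, and $x_k=a+2\re(b\zeta^k)$ with $a=a_0$ and $b=a_1$. If $X=3$, then $a=3$. If $X=2$, then~\eqref{ab} holds, and so $|b|^2\in\{1,2,\tau^{\pm2}\}$. The case $|b|=1$ is settled as in Lemma~\ref{binom}. For $|b|=\sqrt2$, $\tau$, $\tau^{-1}$, inequality~\eqref{ab} bounds $|a-3|$ by $0.63$, $0.43$, $1.77$ respectively. Taking the norm, we again find $a=3$.

The three numbers $x_k-3\in[-3,2.04]$ are the roots of $v^3-3|b|^2v-T$, where $T=b^3+\bar b^3$. Evaluating this cubic at the two endpoints gives
\[9|b|^2-27\le T\le8.49-6.12\,|b|^2 .\]
So $|b|^2<2.4$ totally. If $|b|^2$ is $0$ or $1$, Lemma~\ref{window} applies. If $|b|^2=2$, then $T$ lies totally in $[-4\sqrt2,-3.75]$, and Lemma~\ref{kron} applied to $T+6$ gives $T=-5$ or $-4$. The cubic then has the root $1$ or $2$, so $x\in\Z$ and Lemma~\ref{window} applies once more. This proves Lemma~\ref{odd}.

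\section{If there is an exception, then there is one with $N$ odd}

\begin{lem}\label{even}
If an exception exists, then one exists in $\field{105}$.
\end{lem}

Choose a minimal exception $\beta\in\field N$, with $\ho{\beta}^2\le4.17$ if that is possible. No listed house has its square in $(4,4.17]$. So our choice ensures the following.
\begin{equation}\label{gap}
\text{If $\ho{\beta}^2>5$, then no cyclotomic integer has squared house in $(4,4.17]$.}
\end{equation}
By Lemma~\ref{odd}, it is enough to obtain a contradiction from $4\mid N$. Let $\alpha,\gamma$ be the two coefficients at $p=2$, with $\M(\alpha)\le\M(\gamma)$. Then $\M(\alpha)+\M(\gamma)<10/3$, so $\M(\alpha)$ is $1$ or $3/2$. Put $a=|\alpha|^2+|\gamma|^2$ and $b=2\re(\bar\alpha\gamma)$. Both $a+b$ and $a-b$ are conjugates of $x$, so totally
\[|b|\le\min(a,L-a).\]
If $a$ is $2$ or $3$, it follows that $|b|\le2$ totally; for $a=3$ we apply~\eqref{gap} to $b$. By Lemma~\ref{window}, we therefore have $a\ne2,3$.

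\subsection{$\M(\alpha)=3/2$}

Here $|\alpha|^2=\tau^{\pm2}$, and $\gamma$ is equivalent to $1+\zeta_n$ with $n\in\{5,7,11,30\}$. Every conjugation that gives $|\alpha|^2=\tau^2$ must give $|\gamma|^2<2.43$. This is impossible for $n=7,11$, and it forces $a=3$ for $n=5$. For $n=30$ it forces the conjugates of $a$ to be $4.827$, $4.338$, $2.791$ and $1.044$. The product of the four bounds on $|b|$ is then less than $1$. So $b=0$, and Lemma~\ref{window} applies.

\subsection{$\M(\alpha)=1$}

Scale so that $\alpha=1$. Then the automorphism $\zeta_N\mapsto-\zeta_N$ negates $\gamma$. We have $|\gamma|^2=a-1\le4.04$ totally, and so $|\gamma|^2\le4$ totally by~\eqref{gap}. Thus $|\gamma|=|1+\xi|$ for a root of unity $\xi$, say of order $n$. Since $\gamma\ne0$, $a\ne2,3$ and $\M(\gamma)<7/3$, we have $n\ge5$ and $n\ne6,10,14$. Also $n\mid N$, because $\xi+\bar\xi\in\field N$.

The number $\eta=-\gamma/\bar\gamma$ is a root of unity. If $1+\xi$ is a unit, this follows from Lemma~\ref{kron}. If not, $n$ is twice a prime power, and hence a power of $2$ by Lemma~\ref{odd}. Then $\M(\gamma)=2$, and no equivalent of $\gamma$ lies in a field of odd conductor. So~\eqref{sq} shows that $\gamma$ is a sum of two roots of unity, and the claim follows again.

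We have $|b|=|1+\xi|\,|1-\eta|$, and $\eta\ne1$ by Lemma~\ref{window}. With $2\chi=|\arg\xi|$ and $2\psi=|\arg\eta|$, the bound $a+|b|\le L$ reads
\begin{equation}\label{angles}1+4\cos^2\chi+4\cos\chi\sin\psi\le L.\end{equation}
Conjugate so that $\xi=\zeta_n$. Then $\chi\le36\dg$, and~\eqref{angles} forces $\psi<30\dg$. So every conjugate of $\eta$ over $\Q(\xi)$ has real part greater than $1/2$. For a root of unity outside $\Q(\xi)$, the mean of these conjugates has modulus at most $1/2$, as one sees by splitting it into factors of prime power order. Hence $\eta\in\Q(\xi)$.

In fact $\eta$ is a power of $\xi$. Otherwise $n$ is odd and $\eta=-\xi^j$. Then $\gamma^2=(1+\xi)^2\xi^{j-1}$ is a square in $\Q(\xi)$, so $\gamma$ is fixed by $\zeta_N\mapsto-\zeta_N$, which is false.

It follows that $\chi\le\psi$. As long as $\psi<1\dg$, apply the automorphism $\zeta_N\mapsto\zeta_N^{11}$, which multiplies both angles by $11$. We arrive at a conjugate with $\psi\ge1\dg$ and $\chi\le\min(\psi,36\dg)$. With $t=\max(\chi,1\dg)$, the left side of~\eqref{angles} is at least
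\[3+2\cos2t+2\sin2t\ge3+2\cos2\dg+2\sin2\dg>5.06 .\]
This contradiction proves Lemma~\ref{even}.

\section{The field $\field{105}$ contains no exception}

\begin{lem}\label{last}
No element of $\field{105}$ is an exception.
\end{lem}

Suppose that $\beta$ is one, and take $p=7$. The coefficients lie in $R=\ring{15}$. Lemmas~\ref{fifteen} and~\ref{binom} give $X\ge3$, and Lemma~\ref{bound} gives
\begin{equation}\label{twenty}S=6\M(\beta)=\sum_{i<j}\M(\alpha_i-\alpha_j)<20 .\end{equation}
The roots of unity in $R$ have order dividing $30$. We need three more facts about $R$.
\begin{itemize}
\item[(a)] The nonzero values of $\M$ on $R$ below $2$ are $1$, $3/2$ and $7/4$. No sum of two $30$th roots of unity has $2\le\M<9/4$. These follow from Lemma~\ref{cas} and the formula after it.
\item[(b)] If $\gamma\in R$ is not real, then $|\gamma-\bar\gamma|^2$ equals $3$ or has a conjugate greater than $3.6$. Indeed, the other values in $R$ allowed by Lemma~\ref{kron} would put $\sqrt{-1}$ or $\sqrt{-2}$ in $\field{15}$.
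\item[(c)] Let $\sigma$ fix $\zeta_5$ and invert $\zeta_3$. If a root of unity $\xi\in R$ and its image $\sigma\xi$ both have argument in $(-60\dg,60\dg)$, then $\xi\in\{1,\zeta_{10}^{\pm1}\}$. This is because $\sigma\xi/\xi$ is a cube root of unity.
\end{itemize}

\subsection{Six coefficients equal to $0$ or $1$}\label{six}

We first treat $\beta=\gamma+U$, where $U$ is a sum of two or three distinct primitive seventh roots of unity and $\gamma\in R$ is nonzero. When $U$ has three terms we also assume $\gamma\ne1$, and we may then replace $(\gamma,U)$ by $(1-\gamma,-1-U)$. Up to conjugation, six choices of $U$ remain.
\[\begin{array}{c|l|l}
&U&\text{some conjugates of }U\\\hline
1&\zeta+\zeta^{-1}&1.247,\quad-1.802\\
2&\zeta+\zeta^2&0.401\pm1.757i,\quad-1.123\pm0.541i\\
3&\zeta+\zeta^{-2}&0.401\pm0.193i,\quad-1.123\pm1.409i\\
4&\zeta+\zeta^2+\zeta^3&-0.5\pm2.191i\\
5&\zeta+\zeta^2+\zeta^4&(-1\pm\sqrt{-7})/2\\
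6&\zeta+\zeta^2+\zeta^{-1}&\sqrt2\,e^{\pm it}\ \text{ for }t=43.6\dg,\ 146.4\dg,\ 162.1\dg
\end{array}\]
The bound $|\gamma+U|<2.245$ holds with $\gamma$ and $U$ conjugated independently. Put $g=|\gamma|^2$ and $r=2\re\gamma$.

\emph{Row 1.} Here $x=g+rU+U^2$, and $r$ lies totally in $(-1,2)$. So $r\in\{0,1,\tau,-\tau^{-1}\}$, and correspondingly $g\le1.8$, $2.24$, $1.47$, $0.68$. Hence $g\in\{1,2\}$, and $r\in\{0,1\}$. As $U^2+U=1-\zeta^3-\zeta^{-3}$, Lemma~\ref{window} applies.

\emph{Rows 2--4.} By (b), $\gamma$ is real. It lies totally in $(-1.06,1)$, $(-0.63,1.84)$ and $(0,1)$ respectively. So row 4 is impossible. In row 2 we get $\gamma=-1$ and $x=3-\zeta^2-\zeta^{-2}$, which is on the list. In row 3 either $\gamma=1$ and $x=2$, or $\gamma$ is conjugate to $\tau$ and $x=3+(1-\gamma)(\zeta^3+\zeta^{-3})$. In the latter case the house is attained by
\[\zeta^2+\zeta^3-\tau^{-1}=\zeta^2\bigl(1+\zeta_{70}+\zeta_{70}^{10}+\zeta_{70}^{29}\bigr),\]
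so it is the extra value of Theorem~\ref{two}.

\emph{Row 5.} If $\gamma$ is real, then $x=\gamma^2-\gamma+2$, and Lemma~\ref{fifteen} applies. Otherwise (b) gives $\im\gamma=\pm\sqrt3/2$, so $(r-1)^2/4+(5+\sqrt{21})/2\le L$. Thus $|r-1|<1$ totally. Hence $r=1$, and the house is $(\sqrt7+\sqrt3)/2$.

\emph{Row 6.} Every direction is within $52\dg$ of a conjugate of $U$. This gives $g<2$ totally, so we may take $\gamma=\zeta_n$ with $n\mid30$ and $n>1$. Each such $\gamma$ is within $40\dg$ of a conjugate of $U$, and $3+2\sqrt2\cos40\dg>L$.

\subsection{$X=3$}

By Section~\ref{six}, we may assume that no root of unity occurs twice as a coefficient. Inequality~\eqref{twenty} says that $4\sum\M(\alpha_j)+\Delta<20$, and we combine this with (a).
\begin{itemize}
\item If no coefficient is a root of unity, then $\Delta<2$. So the three are equal, with $\M=3/2$.
\item If exactly one is, the other two values of $\M$ have sum less than $7/2$, and less than $13/4$ if these two coefficients differ. So both values are $3/2$.
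\item If exactly two are, the third has $\M<9/4$. If it had $\M\ge2$, then $\Delta<4$, and it would differ from one of the others by a root of unity, contrary to (a). So its value is $3/2$ or $7/4$.
\end{itemize}
After conjugating, the three moduli are therefore
\[(2\cos6\dg,1,1),\quad(\tau,\tau,1),\quad(\tau,\tau,\tau),\quad(\tau,\tau^{-1},1),\quad(\tau,1,1)\quad\text{or}\quad(1,1,1).\]

For $l\ne0$, multiply the inequality $\sin(\pi/7)\,|\zeta^{-lk}-\zeta^{-2lk}|\le1-\cos lk\theta$ by $L-x_k$ and average over $k$. Both sides vanish at $k=0$, so we obtain
\begin{equation}\label{star}0.433\,|a_{2l}-a_l|\le L-a_0+\re a_l .\end{equation}
This excludes the first three triples. If the indices are $0,1,2$, then $a_3=0$, and $l=3$ gives $a_0\le L$, which is false. If they do not form a progression, then $|a_1|,|a_2|,|a_4|$ are the pairwise products of the moduli, and we can choose $l$ with $|a_l|$ least and $|a_{2l}|$ greatest. Then~\eqref{star} would give $0.42\le0.09$, $0.433\le0.422$ and $0\le-0.19$ respectively.

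For the fourth triple, take the coefficients to be $\tau$, $\eta\tau^{-1}$ and $\xi$, with $\eta,\xi$ roots of unity. Here $\Delta<4$. Since $\M(\tau-\eta\tau^{-1})\ge2$ for $\eta\ne1$, we have $\eta=1$, and then $\tau-\xi$ or $\tau^{-1}-\xi$ is a root of unity. A conjugation followed by a change of sign swaps $\tau$ and $\tau^{-1}$. So we may assume $|\tau^{-1}-\xi|=1$, and then that $\beta_k=\tau+\zeta_5\zeta^k+\tau^{-1}\zeta^{jk}$. For $k=-1$ or $k=-2$ we have $jk\not\equiv\pm3$, and then $\re\beta_k>\tau+0.85-0.14>\sqrt L$.

For the last two triples we may write
\[\beta_k=\gamma+\xi_1\zeta^k+\xi_2\zeta^{jk},\qquad\gamma\in\{1,\tau\},\quad j\in\{-1,2,-2\},\]
with distinct roots of unity $\xi_1,\xi_2$. When $\gamma=1$, the case $j=2$ becomes $j=-1$ on relabelling.

\begin{itemize}
\item $j=-1$. Use~\eqref{gr}, with $|\chi|\le90\dg$. All conjugates of $\xi_1/\xi_2$ have $|\chi|\ge6\dg$, which permits $\lambda=1.4$ and gives $g|r|\le1.7$. At least half have $|\chi|\ge30\dg$, which permits $\lambda=1.8$ and gives $g|r|\le0.45$. Taking the norm gives $r=0$. Some admissible $c_k$ is always below $-1.8$, so $g\le1.8$ totally. Thus $g=1$, and Lemma~\ref{window} applies.

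\item $j=2$ and $\gamma=\tau$. Put $u=-\xi_2/\xi_1^2$, so that $|a_1|=|\tau-u|$. Inequality~\eqref{star} with $l=3$ gives $|\tau-u|<1$, that is $|\arg u|<36\dg$. The same holds for $\sigma u$, so $u=1$ by (c). With $t=\arg(\xi_1\zeta^k)$ we now have $x_k=2+\tau^2+2\tau^{-1}\cos t-2\tau\cos2t$. This is concave in $\cos t$, and exceeds $L$ at $t=45\dg$ and at $t=120\dg$. But at least two values of $k$ have $45\dg\le|t|\le120\dg$, and one of them is admissible.

\item $j=-2$. If $\gamma=1$, then $\Delta\ge3$. So some conjugate has $x_0\le6$, contrary to~\eqref{third}. If $\gamma=\tau$, then~\eqref{second} gives $x_0>11.46$, so $D<2.4$. Hence $|\tau-\xi_i|^2\le\frac23D<2$, that is $|\arg\xi_i|<60\dg$, and likewise for $\sigma\xi_i$. By (c), both arguments lie in $\{0,\pm36\dg\}$. After complex conjugation if necessary, $\arg\xi_1<\arg\xi_2$. In each of the three cases $\re\beta_1>\tau+0.74>\sqrt L$.
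\end{itemize}

\subsection{$X\ge4$}

Now no value occurs more than three times among the seven coefficients. Call two values \emph{adjacent} if their difference is a root of unity. Give a pair of distinct values $P,Q$ the \emph{excess} $\M(P-Q)-1$, and a \emph{weight} equal to the product of their multiplicities. Then $S$ is the total weight plus the weighted sum of the excesses.

A nonadjacent pair has excess at least $1/2$. Any four distinct values have excesses adding up to at least $1$, since five unit distances among four points of the plane force the sixth to be $\sqrt3$. We go through the possible multiplicities, using $S<20$.

\begin{itemize}
\item $(3,3,1)$, of total weight $15$. If the two triple values are adjacent, Section~\ref{six} applies. Otherwise $S\ge19.5$, and the other two pairs are adjacent.

\item $(3,2,2)$, of total weight $16$. The weights are $6,6,4$, so at least two pairs are adjacent.

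\item $(3,2,1,1)$, of total weight $17$. Call the values $O,P,Q,Q'$ in this order. The nonadjacent pairs have total weight at most $5$. If there are three, they are $PQ$, $PQ'$ and $QQ'$, and the first two have excess $1/2$. Taking $O=0$ and $P=1$, we see that $Q,Q'$ are primitive tenth roots of unity. Then $\M(Q-Q')=5/2$ and $S>20$. If there are two and they are disjoint, they are the diagonals of a unit rhombus. Their excesses add up to $2$, and $S\ge21$. Hence three values are mutually adjacent, and the fourth is adjacent to one of them.

\item $(3,1,1,1,1)$, of total weight $18$. Let $e$ be the sum of the excesses of the pairs containing the triple value, and $e'$ that of the others. The four quadruples containing the triple value give $3e+2e'\ge4$. So $S=18+3e+e'\ge20$.

\item $(2,2,2,1)$ has total weight $18$ and all weights at least $2$. The remaining patterns have total weight at least $19$. In each case $S\ge20$.
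\end{itemize}

In all surviving cases $16\le S<20$. Moreover, after translating and multiplying by a root of unity, all values but one lie in $\ring3$, and that one differs from an element of $\ring3$ by a $30$th root of unity. So $\beta$ is equivalent to $A+\zeta_5^lB$ with $A,B\in\ring{21}$. If $AB=0$ or $5\mid l$, Lemma~\ref{dense} applies. Otherwise Lemma~\ref{binom} applies with $p=5$.

This proves Lemma~\ref{last}. Together with Lemma~\ref{even}, it shows that there are no exceptions, which proves Theorems~\ref{two} and~\ref{one}. \qed

\end{document}
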